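# Contraction of Rényi Divergences is Equivalent to Hypercontractivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every order $1<\alpha<\infty$, we identify the Strong Data-Processing constant of the Rényi Divergence with the hypercontractivity constant of the channel, up to factors that do not depend on the channel, the reference measure or the alphabets. Hypercontractivity was known to imply Rényi contraction. We prove the converse, with universal constants and without any reversibility or regularity assumption. It follows that Rényi contraction tensorises with a loss independent of the number of factors, whereas the previous bound deteriorated exponentially. We also obtain a spectral formula and a Cheeger inequality for the hypercontractivity of a single channel. The results are then applied to logarithmic Sobolev inequalities, to a question of Salez on entropy contraction, and to Markov chains.

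**Index Terms.** Rényi Divergences, Strong Data-Processing Inequality, Hypercontractivity, Tensorisation, Small-Set Expansion, Markov Chains

## I. Introduction

A Strong Data-Processing Inequality (SDPI) bounds the fraction of a divergence that survives a channel. For the KL and $\chi^2$-Divergences, the optimal constants are tied to classical functional inequalities, and they do not change under tensor powers [4], [5]. The corresponding theory for Rényi Divergences was developed by Jin, Esposito and Gastpar [3] and by Vandenbroucque, Esposito and Gastpar [1], [2], who found that orders $\alpha>1$ behave unlike $\varphi$-Divergences. Two basic questions remain. Which property of a channel does its Rényi-SDPI constant measure? And does Rényi contraction persist in high dimension? For a product of channels with constants $\eta_i$, the best bound in terms of these constants is $1-\prod_i(1-\eta_i)$ [2], which approaches 1 exponentially fast.

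It is known that hypercontractivity implies Rényi contraction [6]–[8]. Similarly, logarithmic Sobolev inequalities are a standard route to Rényi convergence in sampling [9]. Moore and Esposito [7] observe that the implication cannot be reversed with the same parameters, and propose Rényi contraction as a sharper tool. Standard methods give only partial converses. Interpolation yields an $L^p\to L^\alpha$ bound with a constant larger than 1, which is useless on products. For reversible semigroups, truncation relates Nash-type and logarithmic Sobolev inequalities [10]–[12]. For a single channel, however, passing through a logarithmic Sobolev inequality [13] necessarily loses a factor depending on the alphabet (see Proposition 2).

We prove a dimension-free converse for every channel. At order 2, for instance, it reads
$$
D_2(\nu K\|\mu K)\le(1-\varepsilon)D_2(\nu\|\mu)\ \text{ for all }\nu
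\quad\Longrightarrow\quad
\|K^\star f\|_{2}\le\|f\|_{2-\varepsilon/2}\ \text{ for all }f,
$$
where $K^\star$ is the dual kernel. This answers both questions.

Section II fixes notation and states the facts we rely on. Section III presents the equivalence and its consequences for product channels and for the expansion of sets. Section IV turns to entropy contraction and Markov chains.

## II. Background and Definitions

The alphabets $\mathsf X,\mathsf Y$ are finite, with $|\mathsf X|\ge2$. Logarithms are natural, $r'$ is the Hölder conjugate of $r$, and $y_+=\max\{y,0\}$.

### A. Markov Kernels

A *pair* $(\mu,K)$ consists of a probability measure $\mu$ on $\mathsf X$ and a Markov kernel $K$ from $\mathsf X$ to $\mathsf Y$. After deleting null symbols, we assume that $\mu$ and $\mu K$ have full support. Let $X\sim\mu$ and let $Y$ be the corresponding output. The kernel and its dual act on functions by
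$$
Kg(x)=\mathbb E[g(Y)\mid X=x],\qquad K^\star f(y)=\mathbb E[f(X)\mid Y=y].
$$
Expectations and norms are taken under $\mu$ on $\mathsf X$ and under $\mu K$ on $\mathsf Y$. The two operators are adjoint. If $f=\mathrm d\nu/\mathrm d\mu$, then $K^\star f=\mathrm d(\nu K)/\mathrm d(\mu K)$.

### B. Divergences and Strong Data-Processing Inequalities

**Definition 1.** The Rényi Divergence of order $\alpha$ and its distribution-dependent SDPI constant are
$$
D_\alpha(\nu\|\mu)=\frac1{\alpha-1}\log\mathbb E\Big[\Big(\frac{\mathrm d\nu}{\mathrm d\mu}\Big)^{\alpha}\Big],
\qquad
\eta_\alpha(\mu,K)=\sup_{\nu\ne\mu}\frac{D_\alpha(\nu K\|\mu K)}{D_\alpha(\nu\|\mu)}.
$$
The divergences of orders $1$ and $\infty$ are the corresponding limits, and we write $\eta_{\rm KL}=\eta_1$.

We omit $(\mu,K)$ when it is clear. For $1<\alpha<\infty$ and $\eta\in[0,1]$, homogeneity shows that $\eta_\alpha\le\eta$ if and only if
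$$
\|K^\star f\|_\alpha\le\|f\|_\alpha^{\eta}\,\|f\|_1^{1-\eta}\qquad\text{for all }f\ge0. \tag{1}
$$
The $\chi^2$-SDPI constant $\eta_{\chi^2}$ is the squared maximal correlation of $(X,Y)$. By [3, Theorem 1], $\eta_{\chi^2}\le\eta_\alpha$, that is,
$$
\operatorname{Var}(Kg)\le\eta_\alpha\operatorname{Var}(g)\qquad\text{for all }g. \tag{2}
$$

### C. Hypercontractivity

**Definition 2** ([4], [17]). For $1<\alpha<\infty$, let $p_\alpha$ be the smallest $p\in[1,\alpha]$ such that $\|K^\star f\|_\alpha\le\|f\|_p$ for all $f$. The *hypercontractivity constant* is
$$
s_\alpha(\mu,K)=\frac{p_\alpha-1}{\alpha-1}\in[0,1].
$$

For the Binary Symmetric Channel $\mathrm{BSC}(\varepsilon)$ with uniform input, $s_\alpha=(1-2\varepsilon)^2$ [18]. The constant tensorises [4, Theorem 2]:
$$
s_\alpha\Big(\bigotimes_i\mu_i,\bigotimes_iK_i\Big)=\max_i s_\alpha(\mu_i,K_i). \tag{3}
$$
Applying Hölder's inequality to $\|f\|_{p_\alpha}$ gives the known implication [6]–[8]:
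$$
\eta_\alpha\le\theta_\alpha\triangleq\frac{\alpha'}{p_\alpha'}=\frac{\alpha s_\alpha}{1+(\alpha-1)s_\alpha}. \tag{4}
$$
Note that $\theta_\alpha\le\alpha s_\alpha$ and $1-\theta_\alpha\ge(1-s_\alpha)/\alpha$.

## III. Main Results

Proofs are deferred to the appendix.

### A. Equivalence with Hypercontractivity

Our main theorem reverses (4). Part a) is informative for every $\eta_\alpha<1$, and Part b) gives the correct order when $\eta_\alpha$ is small.

**Theorem 1.** *Let $1<\alpha<\infty$, let $(\mu,K)$ be any pair, and write $\eta=\eta_\alpha(\mu,K)$.*

*a) For every $m>1$,*
$$
p_\alpha\le\big(\eta\,\alpha^m+(1-\eta)\,\alpha\big)^{1/m}.
$$
*In particular, $s_\alpha\le(1+\eta)/2$.*

*b) $s_\alpha\le32\,\eta$.*

*Together with (4), these bounds give*
$$
\frac{s_\alpha}{32}\le\eta_\alpha\le\alpha\,s_\alpha
\qquad\text{and}\qquad
\frac{1-s_\alpha}{\alpha}\le1-\eta_\alpha\le2\,(1-s_\alpha). \tag{5}
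$$

For Part a), we take a function attaining the norm of $K^\star:L^p\to L^\alpha$ and apply the SDPI to all of its powers. A maximum principle over the exponent then forces the norm to equal 1. The equation satisfied by such a function is classical [19]. First-order conditions and powers of an optimiser are also used in [2], to prove that $\eta_\alpha$ is non-decreasing for $\alpha\ge1$.

*Remark 1.* We do not claim that the constants 2 and 32 are optimal. However, Part a) gives $s_\alpha\le\eta_\alpha+o(1)$ uniformly over all pairs, both as $\alpha\to1$ (take $m$ large) and as $\alpha\to\infty$ (take $m$ close to 1).

*Remark 2.* Theorem 1 holds on arbitrary measurable spaces. If $f,g\ge0$ are simple functions, the finite pair $(f(X),g(Y))$ inherits (1). Hence $\mathbb E[f(X)g(Y)]\le\|f\|_p\|g\|_{\alpha'}$ for the exponents $p$ given by the theorem. Monotone convergence extends this to all $f,g\ge0$.

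### B. Product Channels

Theorem 1 allows the tensorisation of hypercontractivity to be transferred to Rényi contraction.

**Theorem 2.** *Let $1<\alpha<\infty$, consider any pairs $(\mu_1,K_1),\dots,(\mu_n,K_n)$, and set $\bar\eta=\max_i\eta_\alpha(\mu_i,K_i)$. Then*
$$
\bar\eta\le\eta_\alpha\Big(\bigotimes_{i=1}^n\mu_i,\bigotimes_{i=1}^nK_i\Big)\le\min\Big\{1-\frac{1-\bar\eta}{2\alpha},\ 32\,\alpha\,\bar\eta\Big\}.
$$

For identical factors, the guaranteed distance from 1 thus improves from $(1-\bar\eta)^n$ in [2] to $(1-\bar\eta)/(2\alpha)$. In that case the limit can be computed exactly. Part a) below is an instance of the tensor-power method of Ahlswede and Gács [4].

**Proposition 1.** *Let $(\mu,K)$ be a pair for which $X$ and $Y$ are not independent.*

*a) If $1<\alpha<\infty$, then $\eta_\alpha(\mu^{\otimes n},K^{\otimes n})\to\theta_\alpha(\mu,K)$ as $n\to\infty$.*

*b) If $0<\alpha<1$ or $\alpha=\infty$, then $\eta_\alpha(\mu^{\otimes n},K^{\otimes n})\to1$.*

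Recall that $\eta_{\rm KL}$ tensorises [5], and that a kernel with positive entries contracts strictly at every order [1]. Dimension-free tensorisation therefore holds exactly for the orders $1\le\alpha<\infty$. Part a) also shows that, at each fixed finite order, the advantage of $\eta_\alpha$ over $\theta_\alpha$ exploited in [7] vanishes for memoryless sources as the blocklength grows.

**Example 1.** Take $K=\mathrm{BSC}(1/4)$ with uniform input. By [1], [2], we have $\eta_\alpha\le\eta_\infty=\log_2(3/2)<0.6$ for all $\alpha>1$. On the other hand, $1-\theta_\alpha=3/(\alpha+3)$. The factor $1/(2\alpha)$ in Theorem 2 is thus optimal up to a universal constant.

### C. Characterisation Through Subsets

At order $\infty$, the SDPI constant is determined by the conditional measures $\mu_{|A}$ [1]. We now give a counterpart at finite orders. It is enough to treat $\alpha=2$. Indeed, by [2], $1-\eta_\alpha$ is non-increasing on $(1,\infty)$, while $(\alpha-1)(1-\eta_\alpha)$ is concave and non-negative, hence non-decreasing.

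Let $X,X'$ be conditionally independent and identically distributed given $Y$. For a non-empty $A\subseteq\mathsf X$, let
$$
\lambda(A)=\max\big\{\|K^\star f\|_2^2:\ \|f\|_2=1,\ \operatorname{supp}f\subseteq A\big\}.
$$
This is the top eigenvalue of the chain $X\to X'$ killed outside $A$. Define
$$
\gamma=\min_{0<\mu(A)\le1/2}\frac{\log\lambda(A)}{\log\mu(A)},
\qquad
h=\min_{0<\mu(A)\le1/2}\frac{\log\mathbb P(X'\in A\mid X\in A)}{\log\mu(A)}.
$$
Thus $h$ is the exponent of small-set expansion. Equivalently, $1-h$ is the largest ratio $D_2(\mu_{|A}K\|\mu K)/D_2(\mu_{|A}\|\mu)$ over these sets.

**Theorem 3.** *For every pair, $\gamma/9\le1-\eta_2\le\gamma$. Moreover,*
$$
\frac{h^2}{108}\le\frac{\gamma}{18}\le1-s_2\le2\gamma\le2h.
$$

The first statement adapts the truncation method of [10]–[12]. Theorem 1 then converts it into a spectral formula and a Cheeger inequality for hypercontractivity.

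Barak et al. [14] showed that small-set expansion bounds the $2\to q$ norms of spectral projectors, with constants larger than 1. Theorem 3 gives norm exactly 1 for the operator itself, and this is what survives taking products.

**Corollary 1.** *Let $(\mathbf X,\mathbf X')$ consist of $n$ independent copies of $(X,X')$. For every $n$ and every non-empty $A\subseteq\mathsf X^n$,*
$$
\mathbb P(\mathbf X'\in A\mid\mathbf X\in A)\le\mu^{\otimes n}(A)^{h^2/216}.
$$

**Example 2.** The square in Theorem 3 is necessary. Let $X$ be uniform on $\mathbb Z_N$ and let $Y$ equal $X$ or $X+1$ with equal probabilities. A set of size $k\le N/2$ is left with probability at least $1/(2k)$, so $h\ge1/N$. However, $1-s_2\le2(1-\eta_{\chi^2})=2\sin^2(\pi/N)$.

## IV. Connections and Applications

### A. Logarithmic Sobolev Inequalities and Entropy Contraction

The Dirichlet form of the chain $X\to X'$ is
$$
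\mathcal E(f)=\|f\|_2^2-\|K^\star f\|_2^2=\tfrac12\,\mathbb E\big[(f(X)-f(X'))^2\big].
$$
Write $\operatorname{Ent}(F)=\mathbb E[F\log F]-\mathbb E[F]\log\mathbb E[F]$. Let $\rho$ be the largest constant such that $\rho\operatorname{Ent}(f^2)\le\mathcal E(f)$ for all $f$, and set $L=\log(1/\min_x\mu(x))$.

**Proposition 2.** *For every pair,*
$$
\tfrac1{15}\min\{1-\eta_2,\,1/L\}\le\rho\le\min\{1-\eta_2,\,1/L\}.
$$

The logarithmic Sobolev constant therefore detects Rényi contraction only up to the scale $1/L$, whereas hypercontractivity detects it at every scale.

Salez [15] asked whether one-step entropy contraction of a sufficiently regular reversible kernel implies one-step hypercontractivity at a reasonable price. Theorem 1 shows that no assumption is needed once the KL Divergence is replaced by a Rényi Divergence of finite order above 1. For the KL Divergence itself, we obtain a positive answer under the regularity condition used in continuous time in [16]. Reversibility is not required.

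**Corollary 2.** *If every non-zero probability $\mathbb P(X=x\mid Y=y)$ is at least $\kappa$, then*
$$
\|K^\star f\|_2\le\|f\|_{2-\varepsilon}\quad\text{for all }f,\qquad\text{where }\ \varepsilon=\frac{1-\eta_{\rm KL}}{4+2\log(1/\kappa)}.
$$

The proof passes through $\rho$, so its last step could also be based on Miclo's theorem [13].

### B. Mixing of Markov Chains

Let $K$ be a kernel on $\mathsf X$ with stationary distribution $\pi$ of full support. Iterating the Rényi-SDPI, as in [1], gives convergence at a fixed order. By Theorem 1, the same hypothesis also makes the order grow exponentially.

**Corollary 3.** *a) Let $1<\alpha<\infty$, $\eta=\eta_\alpha(\pi,K)$ and $\alpha_n=\alpha\exp\big(\frac{n(1-\eta)}{2\alpha'}\big)$. For all $\nu$ and all integers $n,j\ge0$,*
$$
D_{\alpha_n}(\nu K^{n+j}\|\pi)\le\eta^{\,j}D_\alpha(\nu\|\pi).
$$

*b) If $K(x|x)\ge1/2$ for all $x$, then $\rho\le1-\eta_2(\pi,K)\le21\rho$.*

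Part b) determines the strength of the non-linear convergence bounds of [1] for lazy chains: their rate $1-\eta_2$ is the logarithmic Sobolev constant, up to a universal factor.

It also shows that the logarithm in Corollary 2 is necessary. Consider the chain on $N$ points that stays put with probability $1/2$ and otherwise resamples uniformly. It has $\kappa=1/(2N)$ and, by convexity, $\eta_{\rm KL}\le1/2$. Yet $1-s_2\le42\rho\le42/\log N$.

## Appendix

### A. Proof of Theorem 1, Part a)

Define $p\in(1,\alpha]$ by $p^m=\eta\alpha^m+(1-\eta)\alpha$. Let $M\ge1$ be the norm of $K^\star:L^p\to L^\alpha$. We must show that $M=1$.

By compactness and $|K^\star f|\le K^\star|f|$, there is $f\ge0$ with $\|f\|_p=1$ and $\|K^\star f\|_\alpha=M$. The function $g=(K^\star f/M)^{\alpha-1}$ satisfies $\|g\|_{\alpha'}=1$ and $\mathbb E[fKg]=M$. By duality, $\|Kg\|_{p'}\le M$. Equality therefore holds in Hölder's inequality, so $Kg=Mf^{p-1}$. In other words,
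$$
K\big[(K^\star f)^{\alpha-1}\big]=M^\alpha f^{p-1}. \tag{6}
$$

Fix $t\ge1$. Applying Jensen's inequality first to $K^\star$ and then to $K$, and using (6), we obtain
$$
\begin{aligned}
\|K^\star(f^t)\|_\alpha^\alpha
&=\mathbb E\Big[f^t\,K\big[(K^\star(f^t))^{\alpha-1}\big]\Big]
\ge\mathbb E\Big[f^t\,K\big[(K^\star f)^{(\alpha-1)t}\big]\Big]\\
&\ge\mathbb E\Big[f^t\,\big(K\big[(K^\star f)^{\alpha-1}\big]\big)^t\Big]
=M^{\alpha t}\,\mathbb E[f^{pt}].
\end{aligned}
$$
Write $N(r)=\log\|f\|_r$. Bound the left-hand side by applying (1) to $f^t$, take logarithms and divide by $t$. This gives
$$
\alpha\log M+pN(pt)\le\alpha\eta\,N(\alpha t)+\alpha(1-\eta)\,N(t)\qquad\text{for all }t\ge1. \tag{7}
$$

The function $N$ is continuous, non-decreasing and bounded on $[1,\infty)$, and $N(p)=0$. Since $m>1$, the ratio $N(r)/r^{m-1}$ attains its maximum $a\ge0$ over $[p,\infty)$, at some point $r=pt$ with $t\ge1$. Because $N\le0$ on $[1,p]$, the bound $N(r)\le ar^{m-1}$ holds for every $r\ge1$. At this value of $t$, (7) yields
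$$
\alpha\log M\le a\,t^{m-1}\big(\eta\alpha^m+(1-\eta)\alpha-p^m\big)=0.
$$
Hence $M=1$. Finally, taking $m=2$ and using the AM–GM inequality,
$$
p_\alpha\le\sqrt{\alpha\,\big(1+\eta(\alpha-1)\big)}\le1+(\alpha-1)\frac{1+\eta}{2}.\qquad\blacksquare
$$

### B. Proof of Theorem 1, Part b)

It suffices to show that (1) with $0<\eta\le1/32$ implies $s_\alpha\le32\eta$. Larger values of $\eta$ are trivial, and $\eta=0$ follows by taking a limit.

Let $\beta=\alpha'$, and let $q=1+\frac{\beta-1}{32\eta}$ be the conjugate of $1+32\eta(\alpha-1)$. Then
$$
q\eta\le\frac\beta{32},\qquad(q-1)\eta\alpha=\frac\beta{32}. \tag{8}
$$
Fix $g\ge0$ with $\mathbb E[g^\beta]=1$ and set $w=Kg$. By duality, it is enough to prove $\mathbb E[w^q]\le1$.

For $r>1$ and $y\in\mathbb R$, define the non-negative convex function
$$
\psi_r(y)=\frac{y_+^r-1}{r}-(y-1)=\int_1^y(u_+^{r-1}-1)\,\mathrm du.
$$
Put $\Delta=\mathbb E[\psi_\beta(g)]=1-\mathbb E[g]=1-\mathbb E[w]$ and $v=\alpha\Delta$. We may assume $\Delta>0$, since otherwise $g\equiv1$. Our goal becomes
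$$
\mathbb E[\psi_q(w)]\le\Delta. \tag{9}
$$

We use two preliminary facts. First, (1) and Hölder's inequality give
$$
\mathbb E[fKu]\le\|f\|_\alpha^\eta\|f\|_1^{1-\eta}\|u_+\|_\beta\qquad\text{for }f\ge0\text{ and real }u. \tag{10}
$$
Second, let $\Phi(y)=y\log y-y+1$. For $y\ge0$,
$$
\alpha\psi_\beta(y)=y\,\frac{y^{\beta-1}-1}{\beta-1}-(y-1)\ge\Phi(y),\qquad\text{so}\qquad\mathbb E[\Phi(g)]\le v. \tag{11}
$$

**Step 1: Values $w\le e^{4\eta}$.** Let $z=1+(w-1)/\eta$. By (10) and AM–GM, $\mathbb E[fw]\le\eta\|f\|_\alpha+(1-\eta)\mathbb E[f]$. Thus $\mathbb E[fz]\le\|f\|_\alpha$ for all $f\ge0$. It follows that $\|z_+\|_\beta\le1$, which is equivalent to
$$
\mathbb E[\omega(w)]\le\Delta,\qquad\text{where }\ \omega(y)=\eta\,\psi_\beta\Big(1+\frac{y-1}\eta\Big)\ge0.
$$

We claim that $\omega\ge\psi_{2q-1}$ on $[0,e^{4\eta}]$. Both functions vanish at 1, and
$$
\omega'(y)=\Big(1+\frac{y-1}\eta\Big)_+^{\beta-1}-1,\qquad
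\psi_{2q-1}'(y)=\big(y^{1/(16\eta)}\big)^{\beta-1}-1.
$$
For $y\le1$, Bernoulli's inequality gives $(1+\frac{y-1}\eta)_+\le y^{1/\eta}\le y^{1/(16\eta)}$. For $y=e^{\eta x}$ with $0\le x\le4$, we have $1+\frac{y-1}\eta\ge1+x\ge e^{x/16}$. Integrating from 1 proves the claim.

Define
$$
B=\{w>e^{4\eta}\},\qquad\tau=\mathbb E[\psi_q(w)\mathbf 1_B],\qquad\sigma=\psi_{2q-1}-\psi_q.
$$
Since $\sigma'(y)=y^{q-1}\psi_q'(y)$, the function $\sigma$ is non-negative on $[0,\infty)$ and decreasing on $[0,1]$. The claim gives
$$
\mathbb E[\psi_q(w)]\le\Delta+\tau-\mathbb E[\sigma(w)\mathbf 1_{B^c}].
$$
In proving (9), we may therefore assume that
$$
\mathbb E[\sigma(w)\mathbf 1_{B^c}]\le\tau. \tag{12}
$$

**Step 2: The upper tail.** Let $k=\max\{2,\beta\}$. For $c\ge1$ and $x\ge-1$,
$$
\psi_\beta(1+cx)\le\beta c^k\cdot\alpha\psi_\beta(1+x). \tag{13}
$$
For $x\ge0$, comparing second derivatives gives the stronger bound $c^k\psi_\beta(1+x)$. For $x<0$, use $1-(1-t)_+^{\beta-1}\le\beta t$ for $t\ge0$. This gives $\psi_\beta(1+cx)\le\beta c^2x^2/2\le\beta c^2\Phi(1+x)$, and (11) applies.

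Choose $c$ by $c^{-k}=\min\{1,\beta^2v/\eta\}$, and let $u=1+c(g-1)$. We have $\mathbb E[u_+^\beta]\le1+\eta$. This is clear if $c=1$. Otherwise, $\mathbb E[u]\le1$ and (13) give
$$
\mathbb E[u_+^\beta]\le1+\beta\,\mathbb E[\psi_\beta(u)]\le1+\beta^2c^kv=1+\eta.
$$
Apply (10) to this $u$ and to $f=\mathbf 1_{\{w\ge y\}}$, where $y\ge1$. We obtain
$$
\mu(w\ge y)\le e\,\big(1+c(y-1)\big)^{-\beta/\eta}.
$$
If $y\ge e^{4\eta}$, then AM–GM gives $1+c(y-1)\ge y\,c^{1-1/y}\ge y\,c^{2\eta}$. Since $2\beta\ge k$, it follows that
$$
\mu(w\ge e^{\eta x})\le e\,c^{-k}e^{-\beta x}\qquad\text{for }x\ge4. \tag{14}
$$

For $x\ge0$, the inequality $e^t-1\le te^t$ and (8) give
$$
\psi_q(e^{\eta x})\le(e^{\eta x}-1)(e^{(q-1)\eta x}-1)\le(q-1)\eta^2x^2e^{\beta x/32}.
$$
The right-hand side increases with $x$, so it can be integrated against the tail bound (14). Using $x^2\le x^4/16$ for $x\ge4$,
$$
\tau\le e\,c^{-k}(q-1)\eta^2\int_4^\infty x^2\,\beta e^{-31\beta x/32}\,\mathrm dx
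\le\frac{3e}{2}\Big(\frac{32}{31}\Big)^5\,\frac{(q-1)\eta^2c^{-k}}{\beta^4}.
$$
The numerical factor is less than 5. By (8) and the choice of $c$,
$$
\tau\le\frac5{32}\min\Big\{\frac{\eta}{\alpha\beta^3},\ \frac\Delta\beta\Big\}. \tag{15}
$$

**Step 3: The lower tail.** Let $y_0=1-1/q$ and $A=\{w<y_0\}$. Since $y_0^{q-1}\ge1/e$, we have $\sigma\ge\psi_q/e$ on $[y_0,\infty)$. On $A$,
$$
\sigma(w)\ge\sigma(y_0)\ge\frac{\psi_q(y_0)}e=\frac{y_0^q}{eq}\ge\frac{y_0}{e^2q}.
$$
Hence (12) implies
$$
\mathbb E[\psi_q(w)\mathbf 1_{(A\cup B)^c}]\le e\tau,\qquad y_0\,\mu(A)\le e^2q\tau. \tag{16}
$$

Now let $\tilde u=1-\min\{g,2\}$, so that $1-w\le K\tilde u$. We use the elementary bounds $\Phi(y)\ge(y-2)_+$ and $\Phi(y)\ge\frac13(1-\min\{y,2\})^2$. With (11), they give $\mathbb E[\tilde u]\le\Delta+v\le2v$ and $\operatorname{Var}(\tilde u)\le3v$. By (2) and the Cauchy–Schwarz inequality,
$$
\mathbb E[(1-w)\mathbf 1_A]\le2v\,\mu(A)+\sqrt{3\eta v\,\mu(A)}.
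$$
By convexity, $\psi_q(y)\le\psi_q(0)(1-y)=y_0(1-y)$ on $[0,1]$. Combining this with (16) and $y_0q=q-1$,
$$
\mathbb E[\psi_q(w)]\le(1+e)\tau+2e^2qv\tau+e\sqrt{3(q-1)\eta v\tau}.
$$
By (8) and (15),
$$
\tau\le\frac{5\Delta}{32},\qquad qv\tau\le\frac{5\Delta}{32^2},\qquad(q-1)\eta v\tau\le\frac{5\Delta^2}{32^2}.
$$
Therefore
$$
\mathbb E[\psi_q(w)]\le\Big(\frac{5(1+e)}{32}+\frac{10e^2}{32^2}+\frac{e\sqrt{15}}{32}\Big)\Delta<0.99\,\Delta,
$$
which proves (9). $\blacksquare$

### C. Proofs of Theorem 2 and Proposition 1

For the lower bound in Theorem 2, use product measures $\nu$ that differ from the reference in one coordinate only. For the upper bound, (3) and Theorem 1 show that the product pair has $s_\alpha\le\min\{(1+\bar\eta)/2,\,32\bar\eta\}$. The conclusion follows from (4) and the two bounds stated after it.

We turn to Part a) of Proposition 1. The sequence $\eta_\alpha(\mu^{\otimes n},K^{\otimes n})$ is non-decreasing, as one sees by replacing $\nu$ with $\nu\otimes\mu$. By (3) and (4), its limit $\eta$ is at most $\theta_\alpha$.

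Define $p$ by $1/p=1-\eta/\alpha'$. By (1), $\|(K^\star)^{\otimes n}\mathbf 1_A\|_\alpha\le\|\mathbf 1_A\|_p$ for every $A\subseteq\mathsf X^n$. For $f\ge0$, the function $f^{\otimes n}$ is constant on each of the at most $(n+1)^{|\mathsf X|}$ type classes. The triangle inequality gives
$$
\|K^\star f\|_\alpha^n\le(n+1)^{|\mathsf X|}\,\|f\|_p^n.
$$
Taking $n$-th roots and letting $n\to\infty$ shows that $p_\alpha\le p$, that is, $\theta_\alpha\le\eta$.

For Part b), first let $0<\alpha<1$. Choose $x$ with $K(\cdot|x)\ne\mu K$, and take $\nu=\frac12\mu^{\otimes n}+\frac12\delta_x^{\otimes n}$. Both the input and the output density have the form $(1+Z_n)/2$, where $Z_n$ is a product of $n$ independent copies of a non-constant likelihood ratio. By strict concavity, $\mathbb E[Z_n^\alpha]\to0$. Since $1\le(1+Z_n)^\alpha\le1+Z_n^\alpha$, both divergences tend to $\frac{\alpha}{1-\alpha}\log2$.

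For $\alpha=\infty$, choose $x,y$ such that $a=\mathbb P(X=x\mid Y=y)$ is smaller than $b=\mu(x)$. Let $\nu$ be $\mu^{\otimes n}$ conditioned on avoiding $(x,\dots,x)$. Evaluating the output density at $(y,\dots,y)$ shows that the ratio of divergences is at least $1-\frac{\log(1-a^n)}{\log(1-b^n)}$, which tends to 1. $\blacksquare$

### D. Proofs of Theorem 3 and Corollary 1

The maximum defining $\lambda(A)$ is attained at a non-negative function. Testing with an indicator gives $\lambda(A)\ge\mathbb P(X'\in A\mid X\in A)\ge\mu(A)$, so $0\le\gamma\le h\le1$.

If $f\ge0$ is supported in $A$, then $\|f\|_1^2\le\mu(A)\|f\|_2^2$. Hence (1) gives $\lambda(A)\le\mu(A)^{1-\eta_2}$, and so $1-\eta_2\le\gamma$.

**The bound $1-\eta_2\ge\gamma/9$.** Let $f$ be a density, and set $D=\log\mathbb E[f^2]$ and $x=e^{-D/3}$. We must show that
$$
e^{-D}\mathcal E(f)\ge1-e^{-\gamma D/9}. \tag{17}
$$

Suppose first that $x\le1/2$, and let $u=(f-1/x)_+$. By Markov's inequality, its support has measure at most $x$. Moreover, $\mathbb E[u^2]\ge e^D-2/x\ge e^D(1-x)$. Truncation does not increase $\mathcal E$, so
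$$
e^{-D}\mathcal E(f)\ge e^{-D}\mathcal E(u)\ge(1-x^\gamma)(1-x).
$$
With $y=x^{\gamma/3}=e^{-\gamma D/9}$, we have $1-x^\gamma=(1-y)(1+y+y^2)\ge(1-y)(1+2x)$. Since $(1+2x)(1-x)\ge1$, (17) follows.

Suppose now that $x>1/2$, and let $b$ be a median of $f$. Both $(f-b)_+$ and $(b-f)_+$ have supports of measure at most $1/2$. Therefore
$$
\mathcal E(f)\ge\mathcal E\big((f-b)_+\big)+\mathcal E\big((b-f)_+\big)\ge(1-2^{-\gamma})\,\mathbb E[(f-b)^2]\ge\frac\gamma2(e^D-1).
$$
As $D<3\log2$, concavity gives $1-e^{-D}\ge2D/9$. Thus $e^{-D}\mathcal E(f)\ge\gamma D/9$, which implies (17).

**The bound $\gamma\ge h^2/6$.** We follow the usual proof of Cheeger's inequality, and may assume $h>0$. Let $0<\mu(A)\le1/2$, and let $f\ge0$ attain $\lambda=\lambda(A)$. The sets $A_t=\{f^2>t\}$ lie in $A$, so
$$
\mathbb E|f(X)^2-f(X')^2|=2\int_0^\infty\mathbb P(X\in A_t,\,X'\notin A_t)\,\mathrm dt\ge2\big(1-\mu(A)^h\big).
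$$
Since $\mathbb E[f(X)f(X')]=\lambda$, the Cauchy–Schwarz inequality bounds the left-hand side by $2\sqrt{1-\lambda^2}$. Consequently,
$$
2\log\frac1\lambda\ge F\Big(h\log\frac1{\mu(A)}\Big),\qquad\text{where }\ F(t)=-\log\big(1-(1-e^{-t})^2\big)=t-\log(2-e^{-t}).
$$
The function $F$ is convex, with $F(0)=0$ and $F(h\log2)\ge(1-2^{-h})^2\ge h^2/4$. Hence
$$
\log\frac1\lambda\ge\frac{h^2}{8\log2}\log\frac1{\mu(A)},
$$
and $\gamma\ge h^2/6$ because $8\log2<6$.

Theorem 3 now follows from (5) at $\alpha=2$. For Corollary 1, (3) and (4) give $1-\eta_2(\mu^{\otimes n},K^{\otimes n})\ge(1-s_2)/2\ge h^2/216$. It remains to apply (1) to $\mathbf 1_A$. $\blacksquare$

### E. Proofs of Proposition 2 and Corollary 2

Testing with the indicator of a least likely symbol gives $\rho\le1/L$. Next, let $f$ be a density and $D=\log\mathbb E[f^2]$. Jensen's inequality under the probability measure $e^{-D}f^2\mu$ gives $e^{-D}\mathbb E[f^2\log f]\ge D$. Thus $\operatorname{Ent}(f^2)\ge De^D$, and
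$$
\|K^\star f\|_2^2\le e^D(1-\rho D)\le e^{(1-\rho)D}.
$$
This proves $\rho\le1-\eta_2$.

For the lower bound, let $t=\min\{(1-\eta_2)/4,\,1/L\}$. Theorem 1 gives $p_2\le2-2t$. If $\mathbb E[f^2]=1$, then
$$
\mathcal E(f)\ge1-\|f\|_{2-2t}^2\ge1-\mathbb E\big[|f|^{2-2t}\big]=\mathbb E[G(f^2)],
$$
where $G(y)=1+(1-t)(y-1)-y^{1-t}$. We have $G(1)=G'(1)=0$ and $f^2\le e^L$. On $(0,e^L]$,
$$
G''(y)=t(1-t)\,y^{-1-t}\ge\frac{3t}{4e}\cdot\frac1y.
$$
Hence $G(y)\ge\frac{3t}{4e}(y\log y-y+1)$ on $[0,e^L]$, and $\rho\ge3t/(4e)$. Proposition 2 follows since $16e/3<15$.

For Corollary 2, we use Rothaus' inequality [20, Lemma 5.1.4]: under any probability measure,
$$
\operatorname{Ent}(f^2)\le\operatorname{Ent}\big((f-\mathbb Ef)^2\big)+2\operatorname{Var}(f).
$$
If all atoms have mass at least $\kappa$, then $(f-\mathbb Ef)^2\le\operatorname{Var}(f)/\kappa$ on the support. The right-hand side is then at most $(2+\log\frac1\kappa)\operatorname{Var}(f)$. Apply this to the conditional law of $X$ given $Y=y$, and average over $y$:
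$$
(1-\eta_{\rm KL})\operatorname{Ent}(f^2)\le\operatorname{Ent}(f^2)-\operatorname{Ent}\big(K^\star(f^2)\big)\le\Big(2+\log\frac1\kappa\Big)\mathcal E(f).
$$
Thus $\rho\ge2\varepsilon$. By Theorem 1 and Proposition 2, $2-p_2\ge(1-\eta_2)/2\ge\rho/2\ge\varepsilon$. $\blacksquare$

### F. Proof of Corollary 3

Let $r=1-\frac{1-\eta}{2\alpha'}$. Theorem 1 gives $p_\alpha\le r\alpha$. For $f\ge0$ and $t\ge1$, Jensen's inequality yields
$$
\|K^\star f\|_{\alpha t}^t\le\|K^\star(f^t)\|_\alpha\le\|f\|_{r\alpha t}^t.
$$
Iterating, and using $\alpha_n\le\alpha r^{-n}$, we obtain $\|(K^\star)^nf\|_{\alpha_n}\le\|f\|_\alpha$. Apply this to the density of $\nu K^j$. Since $\alpha_n'\le\alpha'$,
$$
D_{\alpha_n}(\nu K^{n+j}\|\pi)\le D_\alpha(\nu K^j\|\pi)\le\eta^{\,j}D_\alpha(\nu\|\pi).
$$

For Part b), let $x$ minimise $\pi$. Then $D_2(\delta_x\|\pi)=L$, while $K(x|x)\ge1/2$ gives $D_2(\delta_xK\|\pi)\ge L-\log4$. Hence $1-\eta_2\le(\log4)/L$. Proposition 2 now gives $\rho\le1-\eta_2\le15(\log4)\rho\le21\rho$. $\blacksquare$
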